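\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Hi}[1]{X^{[#1]}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathit{can}}
\newcommand{\res}{\mathit{res}}

\title{A short computation of the cohomology of the symmetric square of a
tautological bundle on the Hilbert scheme of points of a surface}
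\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small We give a short proof of Danila's formulas
for the cohomology of $\Sy^2L^{[n]}$ on the Hilbert scheme $\Hi{n}$ of a
smooth projective surface. It treats all $n$ at once, and uses neither
Haiman's theorems nor explicit charts on Hilbert schemes.}

\section{Introduction}

Fix a smooth connected projective surface $X$ over $\CC$, a line bundle $L$
on $X$, and an integer $n\ge2$. By Fogarty \cite{F}, the Hilbert scheme
$\Hi{m}$ of $m$ points is a smooth irreducible projective variety of
dimension $2m$, and the Hilbert--Chow morphism $HC:\Hi{m}\to\Sy^mX$ is
birational. Write $\Xi_m\subset\Hi{m}\times X$ for the universal subscheme.
Pulling $L$ back to $\Xi_n$ and pushing it down to $\Hi{n}$ gives the
tautological bundle $L^{[n]}$. Its cohomology was found by Danila \cite{D1}.
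Our subject, as in the sequel \cite{D2}, is
$$\Ho^*(\Hi{n},\Sy^2L^{[n]}).$$

Symmetric powers of graded vector spaces are taken in the graded sense. We
identify them with invariant tensors by summing over all permutations. Put
$$V=\Ho^*(X,\cO_X)=\CC e\oplus V_+,$$
where $e$ is the constant function $1$ and $V_+$ is the part of positive
degree. Then $\Ho^*(\Sy^kX,\cO)=\Sy^kV$, and multiplication by $e$ embeds
$\Sy^{k-1}V$ in $\Sy^kV$.

To define the canonical map, let $\Xi^{(2)}=\Xi_n\times_{\Hi{n}}\Xi_n$ and
consider
$$\Xi^{(2)}\xrightarrow{\ g\ }\Sy^nX\times X^2
\xleftarrow{\ t\ }\Sy^{n-2}X\times X^2,$$
where $g(Z,x,y)=(HC(Z),x,y)$ and $t(\eta,x,y)=(\eta+x+y,x,y)$. Both maps
commute with the involution $x\leftrightarrow y$. The direct image of
$L\boxtimes L$ under the finite map $\Xi^{(2)}\to\Hi{n}$ is
$L^{[n]}\otimes L^{[n]}$, and the involution exchanges the two factors. So the
invariant cohomology of $L\boxtimes L$ on these three schemes gives maps
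$$\Ho^*(\Hi{n},\Sy^2L^{[n]})\xleftarrow{\ g^*\ }
\Sy^nV\otimes\Sy^2\Ho^*(X,L)\xrightarrow{\ t^*\ }
\Sy^{n-2}V\otimes\Sy^2\Ho^*(X,L).$$
The restriction of $t^*$ to $e^2\Sy^{n-2}V\otimes\Sy^2\Ho^*(X,L)$ is
bijective (Lemma \ref{triangular}). Using its inverse, we set
\begin{equation}\label{can}
\can=g^*\circ(t^*)^{-1}:\ \Sy^{n-2}V\otimes\Sy^2\Ho^*(X,L)
\longrightarrow\Ho^*(\Hi{n},\Sy^2L^{[n]}).
\end{equation}
Remark \ref{compare} compares this with the definition in \cite{D2}.

\begin{theorem}\label{main}
For every $n\ge2$ the map $\can$ is injective, and it is the inclusion of the
first summand in a canonical decomposition
$$\Ho^*(\Hi{n},\Sy^2L^{[n]})=\Sy^{n-2}V\otimes\Sy^2\Ho^*(X,L)\ \oplus\
\bigl(\Sy^{n-1}V/e\,\Sy^{n-2}V\bigr)\otimes\Ho^*(X,L^2).$$
\end{theorem}

The cases $n=2$ and $n=3$ are Theorems 1.1 and 1.2 of \cite{D2}. The quotient
in the second summand is $\Sy^{n-1}V_+$, so Corollary 1.3 and Theorem 1.4 of
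\cite{D2} follow as well:

\begin{cor}
The map $\can$ is bijective in degrees less than $n-1$. In particular
$\Sy^2\Ho^0(X,L)\simeq\Ho^0(\Hi{n},\Sy^2L^{[n]})$. If $q=p_g=0$, it is
bijective in all degrees.
\end{cor}

The formula is known, and the contribution of this note is its proof.
Danila's argument extends an exact sequence across the triple points of
$\Hi{3}$. It uses the normalisation of the boundary divisor, local equations,
Tor spectral sequences and Riemann--Roch. The formula for general $n$,
proposed at the end of \cite{D2}, was proved by Scala \cite{Sc} using the
McKay correspondence \cite{BKR} and Haiman's theorems on isospectral Hilbert
schemes and polygraphs \cite{H1,H2}. Krug shortened computations of this kind
considerably (see in particular \cite[Prop.~5.1]{K}), but his method still
rests on \cite{H1} and on Scala's description of the McKay transform of
$L^{[n]}$. Choi and Park \cite{CP} treat all symmetric powers for $n=2,3$ and
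sufficiently positive $L$, using theorems on secant varieties.

We use none of these results. Besides Fogarty's theorem and general facts on
coherent sheaves, we only quote the fact that a finite quotient of a smooth
complex variety has rational singularities \cite{B}.

The idea is as follows. The scheme $\Xi^{(2)}$ has two components, and the
difficulty in \cite{D2} lies in these components and the way they meet. We
push forward to the symmetric product first, and separate the components only
afterwards. Their images in $\Sy^nX\times X^2$ are
$$D_1=\{(\xi+x,x,x)\}\simeq\Sy^{n-1}X\times X,\qquad
D_2=\{(\eta+x+y,x,y)\}\simeq\Sy^{n-2}X\times X^2,$$
and these meet along $\Sy^{n-2}X\times X$. Let $W=D_1\cup D_2$, with its
reduced structure.

\begin{theorem}\label{direct}
We have $g_*\cO_{\Xi^{(2)}}=\cO_W$ and $\R^ig_*\cO_{\Xi^{(2)}}=0$ for $i>0$.
\end{theorem}

This is the $\mathfrak S_n$-invariant part of the case $k=2$ of Haiman's
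vanishing theorem for polygraphs \cite{H2}, in the form recalled in
\cite[\S1]{Sc}. In Section \ref{passage} we obtain it by pushing forward one
short exact sequence from the nested Hilbert scheme. That sequence is familiar
from Lehn \cite{L} and Ellingsrud--G\"ottsche--Lehn \cite{EGL}. The closest
precedent for the method is Addington \cite[\S2]{A}, who uses the nested
Hilbert scheme in place of the McKay correspondence to compose the universal
ideal functor of a K3 surface with its adjoint. Section \ref{nested} proves
the facts on nested Hilbert schemes that we need, and Section \ref{computation}
deduces Theorem \ref{main} from Theorem \ref{direct}.

\medskip
Now let $A$ be a second line bundle. Denote by $\cD_n^A$ the descent of
$A^{\boxtimes n}$ to $\Sy^nX$, and also its pull-back to $\Hi{n}$. The same
argument gives the twisted statement, which is a form of Scala's long exact
sequence \cite{Sc}. From here on we omit $X$ from $\Ho^*(X,-)$.

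\begin{theorem}\label{twisted}
There are a graded vector space $K^*$ and long exact sequences
\begin{multline}\label{les1}
\cdots\to K^*\to\Ho^*(\Hi{n},\Sy^2L^{[n]}\otimes\cD_n^A)\\
\xrightarrow{\ \res\ }\Sy^{n-2}\Ho^*(A)\otimes\Sy^2\Ho^*(L\otimes A)
\xrightarrow{\ \delta\circ\beta\ }K^{*+1}\to\cdots
\end{multline}
\begin{multline}\label{les2}
\cdots\to K^*\to\Sy^{n-1}\Ho^*(A)\otimes\Ho^*(L^2\otimes A)\\
\xrightarrow{\ \alpha\ }\Sy^{n-2}\Ho^*(A)\otimes\Ho^*(L^2\otimes A^2)
\xrightarrow{\ \delta\ }K^{*+1}\to\cdots
\end{multline}
where $\beta$ is induced by the cup product
$\Sy^2\Ho^*(L\otimes A)\to\Ho^*(L^2\otimes A^2)$. In degree $0$ we have
$K^0=\ker\alpha$ and $\alpha(u^{n-1}\otimes s)=(n-1)u^{n-2}\otimes us$.
\end{theorem}

Theorems 1.6--1.8 of the arXiv version of \cite{D2} state a direct sum
decomposition in place of (\ref{les1}), for arbitrary $A$. That stronger
statement is false. Remark \ref{counter} gives a counterexample and the exact
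condition for (\ref{les1}) to split.

\section{The two projections of $\Hi{m-1,m}$}\label{nested}

The aim of this section is Proposition \ref{proj}. Its content is known. The
two descriptions of the nested scheme come from Ellingsrud--Str\o mme
\cite{ES}, the dimension count follows \cite{ES,EL}, and the Koszul argument
appears in Song \cite{So}; see also \cite[\S2.1]{A}.

Call a proper morphism $f:T'\to T$ \emph{acyclic} if
$\cO_T\to\R f_*\cO_{T'}$ is an isomorphism. For example, $HC$ is acyclic,
because $\Sy^mX$ has rational singularities. An acyclic morphism $f$ has the
following formal properties.
\begin{itemize}
\item[(a)] Every flat base change of $f$ is acyclic.
\item[(b)] A proper morphism $h:T\to T''$ is acyclic if and only if
$h\circ f$ is.
\item[(c)] If $f$ maps a closed subscheme $C'$ into a closed subscheme $C$,
then $C'\to C$ is acyclic if and only if $\cI_C\to\R f_*\cI_{C'}$ is an
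isomorphism.
\end{itemize}
We also note that $\Xi_m$ and $\Xi^{(2)}$ are reduced, since they are finite,
flat and generically \'etale over a variety.

For $m\ge1$ let $Y_m=\Hi{m-1,m}$ be the nested Hilbert scheme. Its points
with values in a scheme $B$ are the triples $(Z',Z,x)$, where
$Z'\subset Z\subset B\times X$ are flat families of lengths $m-1$ and $m$,
and $\cI_{Z'}/\cI_Z$ is a line bundle on the graph $\Gamma$ of $x:B\to X$.
Let $\cL$ be the resulting line bundle on $Y_m$. There are two projections:
$$\Hi{m-1}\times X\xleftarrow{\ \sigma=(Z',x)\ }Y_m
\xrightarrow{\ \tau=(Z,x)\ }\Xi_m .$$

\begin{prop}\label{proj}
The scheme $Y_m$ is reduced, the morphisms $\sigma$ and $\tau$ are acyclic,
and the natural map $\cI_{\Xi_{m-1}}\to\R\sigma_*\cL$ is an isomorphism.
\end{prop}

One lemma handles both projections. We write
$\PP(\cG)=\operatorname{Proj}\operatorname{Sym}\cG$.

\begin{lemma}\label{koszul}
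Let $E\to F\to\cG\to0$ be an exact sequence on a smooth variety $B$, with $E$
and $F$ locally free of ranks $a$ and $b\ge1$. Let $p:P=\PP(\cG)\to B$ be the
projection, and suppose that $\dim P=\dim B+b-1-a$. Then $P$ is
Cohen--Macaulay of pure dimension. For every $k\ge0$ the map
$\Sy^k\cG\to p_*\cO_P(k)$ is surjective, and $\R^ip_*\cO_P(k)=0$ for $i>0$.
\end{lemma}

\begin{proof}
In $\PP(F)$, whose projection we also call $p$, the scheme $P$ is the zero
scheme of a section of $p^*E^\vee(1)$. It has codimension $a$, so the section
is regular. This gives the first assertion, and a Koszul resolution of
$\cO_P(k)$ with terms $C_j=p^*\Lambda^jE\,(k-j)$.

For $i\ge1$, the sheaf $\R^ip_*C_j$ can be nonzero only if $i=b-1$ and
$j\ge b+k$. In particular it vanishes when $i\ge j$. Descending induction on
$j\ge1$ shows that the image of $C_j\to C_{j-1}$ has $\R^ip_*=0$ for
$i\ge j$. For $j=1$ this says that the kernel of $C_0\to\cO_P(k)$ has no
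higher direct images. Hence $\cO_P(k)$ has none either, and
$\Sy^kF\to p_*\cO_P(k)$ is surjective. This map factors through $\Sy^k\cG$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
For $m=1$ we have $Y_1=X$ and everything is clear. For any $m\ge1$, put
$B=\Hi{m}\times X$. We first describe $Y_{m+1}$ and $Y_m$ as schemes over $B$.

Let $(Z,x)$ be a family of points of $B$. To enlarge $Z$ by one point at $x$
is to choose an invertible quotient of $\cI_Z|_\Gamma$. To shrink $Z$ by one
point at $x$ is to choose a line subbundle of the rank $m$ bundle $\cO_Z$
killed by $\cI_\Gamma$, or dually an invertible quotient of
$\cO_Z^\vee|_\Gamma$. By flatness, $\cI_Z$ and $\cO_Z^\vee$ commute with base
change. Therefore
$$Y_{m+1}=\PP(\cI_{\Xi_m})\ \text{ with }\cL=\cO(1),\qquad Y_m=\PP(\omega),$$
where the $\cO_{\Xi_m}$-module $\omega$ is the dual of $\cO_{\Xi_m}$ over
$\cO_{\Hi{m}}$.

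Since $\Xi_m$ is Cohen--Macaulay of codimension $2$ in $B$, there is a
resolution
$$0\to E\xrightarrow{\ \varphi\ }F\to\cI_{\Xi_m}\to0$$
by vector bundles of ranks $r$ and $r+1$. Relative duality gives
$$\omega=\mathcal{E}xt^2_B(\cO_{\Xi_m},\cO\boxtimes\omega_X)
=\operatorname{coker}(\varphi^\vee)\otimes(\cO\boxtimes\omega_X).$$
At a point of $B$ where $\varphi$ has rank $r-s$, the fibre of $Y_{m+1}$ is
thus $\PP^s$, and the fibre of $Y_m$ is $\PP^{s-1}$. Moreover $s\ge1$ exactly
on $\Xi_m$. So the part of $Y_{m+1}$ over $\Xi_m$ has dimension
$\dim Y_m+1$, and the rest is isomorphic to $B\setminus\Xi_m$. By induction
$\dim Y_m=2m$ for all $m$.

These are the dimensions that Lemma \ref{koszul} requires, both for $\varphi$
and for $\varphi^\vee$. In particular $Y_{m+1}$ is Cohen--Macaulay of pure
dimension $2m+2$. It is smooth outside a subset of dimension $2m+1$, so it is
reduced. The lemma also shows that the higher direct images in the statement
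vanish, and that the maps
$$\cO_B\to\sigma_*\cO_{Y_{m+1}},\qquad\cI_{\Xi_m}\to\sigma_*\cL,\qquad
\cO_{\Xi_m}\to\tau_*\cO_{Y_m}$$
are surjective. The first two are injective because they are isomorphisms off
$\Xi_m$ and their sources are torsion free. The third is injective because
$\tau$ is surjective and $\Xi_m$ is reduced.
\end{proof}

\section{The passage from $\Hi{n}$ to $\Sy^nX$}\label{passage}

This section proves Theorem \ref{direct}. We begin with its analogue for one
copy of the universal family, which amounts to the Brion--Danila formula
\cite{D1}.

\begin{lemma}\label{one}
For $m\ge1$ the map $(\xi,x)\mapsto(\xi+x,x)$ identifies
$\Sy^{m-1}X\times X$ with a closed subvariety $\overline\Xi_m$ of
$\Sy^mX\times X$. The morphism $c_m:\Xi_m\to\overline\Xi_m$ induced by
$HC\times\id$ is acyclic.
\end{lemma}

\begin{proof}
The open sets $\Sy^mU\times U$, with $U\subset X$ affine, cover
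$\Sy^mX\times X$. The functions on $\Sy^{m-1}U$ are spanned by the tensors
$h^{\otimes(m-1)}$ with $h\in\cO(U)$. By Newton's formulas they are generated
as an algebra by the sums $p_h(\xi)=\sum_{z\in\xi}h(z)$. Since
$p_h(\xi)=p_h(\xi+x)-h(x)$, the map is a closed immersion.

As $\Xi_m$ and $Y_m$ are reduced, we may check on points that $c_m$ is defined
and that
\begin{equation}\label{square}
c_m\circ\tau=(HC\times\id)\circ\sigma:\ Y_m\to\Sy^{m-1}X\times X .
\end{equation}
The maps $\tau$, $\sigma$ and $HC\times\id$ are acyclic, so $c_m$ is acyclic
by (b).
\end{proof}

By the lemma, $T=\Sy^{n-1}X\times X\times X$ is a closed subvariety of
$\Sy^nX\times X^2$, embedded by $(\xi,x,y)\mapsto(\xi+x,x,y)$. It contains
$D_1$ and $D_2$ as the subschemes
$$D_1=\{x=y\},\qquad D_2=\{(\xi,y)\in\overline\Xi_{n-1}\}.$$
Their scheme-theoretic intersection $D_{12}$ is therefore
$\overline\Xi_{n-1}\simeq\Sy^{n-2}X\times X$, inside
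$D_1=\Sy^{n-1}X\times X$. Let $\cJ\subset\cO_{D_1}$ be its ideal. Restriction
of functions to $D_1$ gives an exact sequence on $T$:
\begin{equation}\label{down}
0\to\cI_W\to\cI_{D_2}\to\cJ\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{direct}]
Let $\cZ'\subset\cZ\subset Y_n\times X$ be the two universal families. By the
definition of $\cL$, which we regard as a sheaf on the graph
$\Gamma\simeq Y_n$, there is an exact sequence
\begin{equation}\label{up}
0\to\cI_{\cZ}\to\cI_{\cZ'}\to\cL\to0 .
\end{equation}
We show that (\ref{down}) is the derived direct image of (\ref{up}) under the
acyclic morphism
$$f:Y_n\times X\to T,\qquad(Z',Z,x,y)\mapsto(HC(Z'),x,y).$$

\emph{The middle term.} The restriction of $f$ to $\cZ'$ factors as
$$\cZ'=Y_n\times_{\Hi{n-1}}\Xi_{n-1}\longrightarrow
X\times\Xi_{n-1}\longrightarrow X\times\overline\Xi_{n-1}=D_2 .$$
The two arrows are flat base changes of $\sigma$ and $c_{n-1}$, so they are
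acyclic. By (c) we get $\R f_*\cI_{\cZ'}=\cI_{D_2}$.

\emph{The last term.} The restriction of $f$ to $\Gamma$ is
$(HC\times\id)\circ\sigma:Y_n\to D_1$. Proposition \ref{proj},
Lemma \ref{one} and (c) give
$$\R f_*\cL=\R(HC\times\id)_*\cI_{\Xi_{n-1}}=\cJ .$$

\emph{The map between them.} Away from $D_2$, the induced map
$\cI_{D_2}\to\cJ$ is a map $\cO_T\to\cO_{D_1}$ sending $1$ to $1$. So it
differs from the restriction map by a map whose image is supported on
$D_{12}$. Since $\cJ$ is torsion free on the variety $D_1$, the difference is
zero.

This map is thus surjective with kernel $\cI_W$, and we obtain
$\R f_*\cI_{\cZ}=\cI_W$. By (c), the morphism $f:\cZ\to W$ is acyclic. Now
$g$ maps the reduced scheme $\Xi^{(2)}$ into $W$, and by (\ref{square}) the
morphism $f|_{\cZ}$ factors as
$$\cZ=Y_n\times_{\Hi{n}}\Xi_n\longrightarrow
\Xi_n\times_{\Hi{n}}\Xi_n\xrightarrow{\ g\ }W .$$
The first arrow is a flat base change of $\tau$, so it is acyclic. Hence
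$g:\Xi^{(2)}\to W$ is acyclic by (b).
\end{proof}

\section{The computation of $\Ho^*(\Hi{n},\Sy^2L^{[n]})$}\label{computation}

What remains is the K\"unneth formula on $D_1$, $D_2$ and $D_{12}$, together
with one observation. Its case $j=1$ corresponds to the surjectivity
statements in \cite[\S5]{D2} and \cite[\S5.1]{Sc}.

\begin{lemma}\label{triangular}
Let $k\ge0$ and $j\ge1$, and let $M$ be a line bundle on $X^j$. Pull-back by
$$\Sy^kX\times X^j\to\Sy^{k+j}X\times X^j,\qquad
(\eta,x_1,\dots,x_j)\mapsto(\eta+x_1+\dots+x_j,\,x_1,\dots,x_j),$$
maps $e^j\Sy^kV\otimes\Ho^*(X^j,M)$ isomorphically onto
$\Sy^kV\otimes\Ho^*(X^j,M)$.
\end{lemma}

\begin{proof}
Evaluation at a point of $X$ sends $e$ to $1$ and kills $V_+$. So pull-back by
the map $\Sy^kX\to\Sy^{k+j}X$ that adds $j$ fixed points is the derivative
$\partial_e^j:\Sy^{k+j}V\to\Sy^kV$. By the K\"unneth formula, the map in the
statement therefore sends $u\otimes s$ to $\partial_e^ju\otimes s$ plus terms
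whose second factor has higher degree than $s$. It is thus triangular, with
$\partial_e^j:e^j\Sy^kV\to\Sy^kV$ on the diagonal. This last map is bijective,
because it sends $e^{j+l}w$ to a nonzero multiple of $e^lw$ for
$w\in\Sy^{k-l}V_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=\cO\boxtimes L\boxtimes L$ on $\Sy^nX\times X^2$. By
Theorem \ref{direct} and the projection formula, the map
$g^*:\Ho^*(W,N)\to\Ho^*(\Xi^{(2)},g^*N)$ is bijective. It commutes with the
involution, so
\begin{equation}\label{onW}
\Ho^*(\Hi{n},\Sy^2L^{[n]})=\Ho^*(W,N)^{\mathfrak S_2}.
\end{equation}
By (\ref{down}), restriction to $D_1$ gives an equivariant diagram with exact
rows:
\begin{equation}\label{rows}
\begin{CD}
0@>>>\cJ@>>>\cO_W@>>>\cO_{D_2}@>>>0\\
@. @| @VVV @VVV @.\\
0@>>>\cJ@>>>\cO_{D_1}@>>>\cO_{D_{12}}@>>>0.
\end{CD}
\end{equation}
The involution acts trivially on $D_1$ and on $N|_{D_1}$. Tensor the diagram
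by $N$, take invariant cohomology, and put $K^*=\Ho^*(D_1,\cJ\otimes N)$. The
two rows give long exact sequences
\begin{gather*}
\cdots\to K^*\to\Ho^*(\Hi{n},\Sy^2L^{[n]})\xrightarrow{\ \res\ }
\Sy^{n-2}V\otimes\Sy^2\Ho^*(L)\to\cdots\\
\cdots\to K^*\to\Sy^{n-1}V\otimes\Ho^*(L^2)\xrightarrow{\ \alpha\ }
\Sy^{n-2}V\otimes\Ho^*(L^2)\to\cdots
\end{gather*}

Apply Lemma \ref{triangular} with $j=2$ and $M=L\boxtimes L$, and take
invariants. This justifies the definition (\ref{can}). Since $t$ is the
inclusion of $D_2$, we have $\res\circ g^*=t^*$, hence $\res\circ\can=\id$.
The first sequence therefore splits:
$$\Ho^*(\Hi{n},\Sy^2L^{[n]})=\operatorname{im}(\can)\oplus K^*.$$

Now apply the lemma with $j=1$ and $M=L^2$. It says that $\alpha$ is bijective
on $e\,\Sy^{n-2}V\otimes\Ho^*(L^2)$. So $\alpha$ is surjective, and
$K^*=\ker\alpha$ projects isomorphically onto
$(\Sy^{n-1}V/e\,\Sy^{n-2}V)\otimes\Ho^*(L^2)$.
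\end{proof}

\begin{rem}\label{compare}
In \cite{D2} the canonical map is described as pull-back by
$(Z,x+y)\mapsto(HC(Z)-x-y,\,x+y)$, that is, by $t^{-1}\circ g$ modulo the
involution. This needs an interpretation, because $HC(Z)-x-y$ is not effective
when $x=y$ is a simple point of $Z$. Formula (\ref{can}) supplies one. It has
the property $\res\circ\can=\id$, which is the property used in \cite{D2}.

For $n=2$, and in degree $0$ for any $n$, the first factor plays no role, and
(\ref{can}) is simply pull-back from $\Sy^2X$, as in \cite{D2}. For $n=3$ and
$v\in V$, let $\operatorname{tr}v$ be the class on $\Sy^3X$ given by the sum of
the three pull-backs of $v$ to $X^3$. Let $v_x$ and $v_y$ be the two
pull-backs of $v$ to $X^2$. The class $(\operatorname{tr}v-v_x-v_y)\cup s$
lies in $e^2V\otimes\Sy^2\Ho^*(L)$, and $t^*$ sends it to $v\otimes s$. Hence
$$\can(v\otimes s)=g^*\bigl((\operatorname{tr}v-v_x-v_y)\cup s\bigr).$$
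In other words, $v$ is summed over the cycle $HC(Z)-x-y$, whether or not this
cycle is effective.
\end{rem}

\section{Results for $\Ho^*(\Hi{n},\Sy^2L^{[n]}\otimes\cD_n^A)$ for general $A$}

\begin{proof}[Proof of Theorem \ref{twisted}]
Take $N=\cD_n^A\boxtimes L\boxtimes L$. As in (\ref{onW}),
Theorem \ref{direct} gives
$$\Ho^*(\Hi{n},\Sy^2L^{[n]}\otimes\cD_n^A)=\Ho^*(W,N)^{\mathfrak S_2}.$$
The restrictions of $N$ to $D_1$, $D_2$ and $D_{12}$ are respectively
$$\cD_{n-1}^A\boxtimes(L^2\otimes A),\qquad
\cD_{n-2}^A\boxtimes(L\otimes A)^{\boxtimes2},\qquad
\cD_{n-2}^A\boxtimes(L^2\otimes A^2),$$
and $\Ho^*(\Sy^kX,\cD_k^A)=\Sy^k\Ho^*(A)$. Put again
$K^*=\Ho^*(D_1,\cJ\otimes N)$. The rows of (\ref{rows}) give (\ref{les1}) and
(\ref{les2}). The right vertical arrow induces $\beta$, so the connecting map
of the first row is $\delta\circ\beta$. Finally, $\alpha$ sends the tensor
$u^{\otimes(n-1)}\otimes s$ to $u^{\otimes(n-2)}\otimes us$. This is the
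stated formula, since $u^k$ corresponds to $k!\,u^{\otimes k}$.
\end{proof}

\begin{rem}\label{counter}
By Theorem \ref{twisted}, the sequence (\ref{les1}) breaks into short exact
sequences if and only if
$\operatorname{im}\beta\subset\operatorname{im}\alpha$. This can fail for
every $n\ge2$. Take $X=\PP^2$, $L=\cO(-1)$ and $A=\cO(1)$. Then
$\Ho^*(L^2\otimes A)=0$, so $\delta$ is bijective. Also $L\otimes A=\cO$, so
$\beta$ is bijective. Hence
$$\Ho^*(\Hi{n},\Sy^2L^{[n]}\otimes\cD_n^A)=0,$$
whereas $\Sy^{n-2}\Ho^0(A)\otimes\Sy^2\Ho^0(L\otimes A)\ne0$.

For $n=2$ the vanishing can be checked directly. The variety $\Hi{2}$ is a
$\PP^2$-bundle over the dual plane, with fibre $\ell^{[2]}$ over a line
$\ell$. On each fibre $L^{[2]}$ restricts to $\cO(-1)^{\oplus2}$ and $\cD_2^A$
to $\cO(1)$. So $\Sy^2L^{[2]}\otimes\cD_2^A$ restricts to
$\cO(-1)^{\oplus3}$, which has no cohomology.
\end{rem}

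\begin{thebibliography}{BKR}

\bibitem[A]{A} N. Addington, \emph{New derived symmetries of some
hyperk\"ahler varieties}, Algebr. Geom. 3 (2016); arXiv:1112.0487.

\bibitem[B]{B} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients
par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, \emph{The McKay
correspondence as an equivalence of derived categories}, J. Amer. Math. Soc.
14 (2001), 535--554.

\bibitem[CP]{CP} D. Choi, J. Park, \emph{Hilbert polynomials of the first and
second secant varieties}, arXiv:2605.29418.

\bibitem[D1]{D1} G. Danila, \emph{Sur la cohomologie d'un fibr\'e tautologique
sur le sch\'ema de Hilbert d'une surface}, J. Algebraic Geom. 10 (2001),
247--280.

\bibitem[D2]{D2} G. Danila, \emph{Sur la cohomologie de la puissance
sym\'etrique du fibr\'e tautologique sur le sch\'ema de Hilbert ponctuel d'une
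surface}, arXiv:math/0104002; J. Algebraic Geom. 13 (2004). All numbering and
comments above refer to the arXiv version of April 2001 only.

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, \emph{On the
cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10
(2001), 81--100.

\bibitem[EL]{EL} G. Ellingsrud, M. Lehn, \emph{Irreducibility of the punctual
quotient scheme of a surface}, Ark. Mat. 37 (1999), 245--254.

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str\o mme, \emph{An intersection number
for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350
(1998), 2547--2552.

\bibitem[F]{F} J. Fogarty, \emph{Algebraic families on an algebraic surface},
Amer. J. Math. 90 (1968), 511--521.

\bibitem[H1]{H1} M. Haiman, \emph{Hilbert schemes, polygraphs and the
Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem[H2]{H2} M. Haiman, \emph{Vanishing theorems and character formulas
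for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002),
371--407.

\bibitem[K]{K} A. Krug, \emph{Remarks on the derived McKay correspondence for
Hilbert schemes of points and tautological bundles}, Math. Ann. 371 (2018);
arXiv:1612.04348.

\bibitem[L]{L} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert
schemes of points on surfaces}, Invent. Math. 136 (1999), 157--207.

\bibitem[Sc]{Sc} L. Scala, \emph{Cohomology of the Hilbert scheme of points on
a surface with values in representations of tautological bundles}, Duke Math.
J. 150 (2009), 211--267; arXiv:0710.3072.

\bibitem[So]{So} L. Song, \emph{On the universal family of Hilbert schemes of
points on a surface}, arXiv:1407.5490.

\end{thebibliography}
\end{document}
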